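# Universality for Extreme Eigenvalues of Principal Minors and for Restricted Singular Values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be an $n\times p$ matrix with i.i.d. standardized sub-Gaussian entries, and let $K$ be an arbitrary set of unit vectors, with Gaussian width $w(K)$. We prove that, for all $n$ and $p$, the minimum of $\|Xx\|$ over $K$ agrees with its Gaussian counterpart up to $\varepsilon w(K)+C_\varepsilon\sqrt{\log p}$. The same holds for the maximum when $w(K)$ is at most a small multiple of $\sqrt n$. We then determine the first-order behavior of the extreme eigenvalues of all $m\times m$ principal minors of $X^\top X$ when $m\to\infty$, $m=o(p)$ and $m\log(p/m)=O(n)$. For growing $m$ and sub-Gaussian entries this proves a conjecture of Cai, Jiang and Li. When $m\log(p/m)$ is of order $n$, the smallest eigenvalue is universal under a second moment alone, whereas the largest undergoes an explicit phase transition. Sharp constants for non-Gaussian compressed sensing matrices follow.

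## 1 Introduction

Many spectral statistics of a random matrix depend very little on the law of its entries. If $X$ is an $n\times p$ matrix with i.i.d. standardized entries and $p/n\to\gamma\in(0,1)$, the extreme eigenvalues of $X^\top X/n$ converge to $(1\pm\sqrt\gamma)^2$. A fourth moment suffices for this (Bai and Yin, 1993), and a second moment suffices for the smallest eigenvalue (Tikhomirov, 2015).

Much less is known for principal minors. Let $T_{m,n,p}$ and $V_{m,n,p}$ be the largest and the smallest eigenvalue among all $m\times m$ principal minors of $X^\top X$. For Gaussian entries and slowly growing $m$, Cai, Jiang and Li (2021) showed that these equal $n\pm2\sqrt{nm\log p}+o_P(\sqrt n)$. They conjectured that the first-order behavior of $T_{m,n,p}$ persists for other entry distributions, under moment conditions and for $n$ large compared with $m$ and $\log p$. Feng et al. (2022) found the fluctuations for the Gaussian orthogonal ensemble with $m$ fixed, and Hu, Keita and Fu (2023) studied the problem under moment conditions. Dong et al. (2026) treated Gaussian matrices with $m$ fixed and $\log p$ proportional to $n$. For Gaussian bounds with large $m$, see Bah and Tanner (2010, 2014).

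The numbers $T_{m,n,p}$ and $V_{m,n,p}$ are the extremes of $\|Xx\|^2$ over the $m$-sparse unit vectors. We study the same question for an arbitrary set $K$ of unit vectors. Its main motivation comes from signal processing.

### 1.1 Construction of non-Gaussian compressed sensing matrices

In compressed sensing one recovers a structured vector $\beta\in\mathbb R^p$ from $X\beta$, with $n$ much smaller than $p$. The usual guarantees are bounds on $\|Xx\|$ over some set $K$. Sparse vectors give the restricted isometry property of Candès and Tao (2005). Descent cones give the criterion of Chandrasekaran et al. (2012).

For Gaussian matrices, Gordon (1988) showed that $\|Xx\|$ essentially stays within $w(K)$ of $\sqrt n$ on $K$. For sub-Gaussian matrices, including $\pm1$ matrices, the bound is known with $Cw(K)$ in place of $w(K)$ (Klartag and Mendelson, 2005; Liaw et al., 2017). The constant matters, since $C^2$ multiplies the number of measurements.

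Experiments suggest that nothing is lost (Donoho and Tanner, 2009). Bayati, Lelarge and Montanari (2015) proved this for $\ell_1$ minimization with $n$ proportional to $p$. The closest general result is that of Oymak and Tropp (2018). They obtain Gordon's lower bound for general sets, and a matching upper bound for convex sets, when $p$ is at most a power of $n$ close to one. Montanari and Saeed (2022) and Han and Shen (2023) prove universality for optimization problems in proportional dimensions under delocalization conditions. The set of sparse vectors is neither convex nor delocalized, and the dimensions of interest can be almost exponential in $n$.

### 1.2 Main results and organization of the paper

We prove a universality theorem that needs no convexity, no delocalization and no relation between $n$ and $p$. Its error is measured against $w(K)$, the scale of the deviations themselves. We also locate the exact point at which universality fails for the largest eigenvalue of the principal minors.

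Section 2 fixes the notation. Section 3 states the results and their applications. The theorems are proved in Section 4, which begins with an outline of the method. The lemmas are proved in the Appendix.

## 2 Problem settings

Fix a random variable $\xi$ with mean $0$ and variance $1$. Let $X$ be an $n\times p$ matrix of independent copies of $\xi$, where $p\ge2$. Let $G$ be an independent $n\times p$ matrix of i.i.d. $N(0,1)$ variables. Put
$$\sigma^2=\sup_{t\ne0}2t^{-2}\log\mathbb Ee^{t\xi}\in[1,\infty].$$
Thus $\xi$ is sub-Gaussian exactly when $\sigma<\infty$. The normal, symmetric $\pm1$ and uniform laws have $\sigma=1$.

For a bounded nonempty $K\subset\mathbb R^p$ and $g\sim N(0,I_p)$, define
$$s_+(X,K)=\sup_{x\in K}\|Xx\|,\qquad s_-(X,K)=\inf_{x\in K}\|Xx\|,\qquad w(K)=\mathbb E\sup_{x\in K}\langle g,x\rangle .$$
If $\Sigma_m$ is the set of unit vectors with at most $m$ nonzero coordinates, then
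$$T_{m,n,p}=s_+(X,\Sigma_m)^2,\qquad V_{m,n,p}=s_-(X,\Sigma_m)^2,\qquad w(\Sigma_m)^2\le Cm\log(ep/m).$$

Let $I(\lambda)=\frac12(\lambda-1-\log\lambda)$, and let $\lambda_-(c)\le1\le\lambda_+(c)$ be the solutions of $I(\lambda)=c$. For $\sigma<\infty$ put $\lambda_*=\sigma^2/(\sigma^2-1)$ and $c_*=I(\lambda_*)$, both infinite if $\sigma=1$, and set
$$\lambda_\sigma(c)=\begin{cases}\lambda_+(c),&c\le c_*,\\ \lambda_*+2\sigma^2(c-c_*),&c>c_*.\end{cases}$$

## 3 Main results

**Assumption 1.** $\sigma<\infty$.

**Theorem 1.** *Suppose Assumption 1 holds. There is $\tau>0$, depending only on $\sigma$, with the following property. For every $\varepsilon>0$ there is $C_\varepsilon$, depending only on $\varepsilon$ and the law of $\xi$, such that for all $n$, $p$ and all nonempty $K\subset S^{p-1}$,*
$$\mathbb E\big|s_-(X,K)-\mathbb Es_-(G,K)\big|\le\varepsilon w(K)+C_\varepsilon\sqrt{\log p}.$$
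*If $w(K)\le\tau\sqrt n$, then also*
$$\mathbb E\big|s_+(X,K)-\mathbb Es_+(G,K)\big|\le\varepsilon w(K)+C_\varepsilon\sqrt{\log p}.$$

**Remark 1.** Neither the logarithmic term nor the condition on $w(K)$ can be removed, even for $\pm1$ entries.

- Let $K=\{e_1,\dots,e_p\}$ with $1\ll\log p\le n$. Then $s_\pm(X,K)=\sqrt n$, while $s_\pm(G,K)$ differ from $\sqrt n$ by order $\sqrt{\log p}\asymp w(K)$.
- Let $K=\{\pm p^{-1/2}\}^p$. A single row gives $s_+(X,K)\ge\sqrt p$, while $\mathbb Es_+(G,K)\le\sqrt n+\sqrt{2p/\pi}$.

The next assumption is used for principal minors.

**Assumption 2.** As $n\to\infty$, we have $m\to\infty$ and $m/p\to0$, and $H:=m\log(p/m)$ satisfies $H/n\to c\in[0,\infty)$.

**Theorem 2.** *Suppose Assumptions 1 and 2 hold. The following limits hold in probability.*

*(i) If $c=0$, then*
$$\frac{T_{m,n,p}-n}{\sqrt{nm\log(p/m)}}\to2,\qquad \frac{V_{m,n,p}-n}{\sqrt{nm\log(p/m)}}\to-2 .$$

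*(ii) If $c>0$, then $T_{m,n,p}/n\to\lambda_\sigma(c)$ and $V_{m,n,p}/n\to\lambda_-(c)$.*

**Remark 2.** Part (i) proves the conjecture of Cai, Jiang and Li (2021) for $m\to\infty$ and sub-Gaussian entries. Their condition $\mathrm{Var}(\xi^2)\le2$ is not needed, and by (ii) the range $H=o(n)$ is optimal. We do not treat fixed $m$, where the fourth moment enters the answer.

**Remark 3.** In (ii) the limit of $T_{m,n,p}/n$ is the Gaussian one if and only if $c\le c_*$. Beyond $c_*$, the extra contribution comes from only $O(\log(p/m))$ rows. The constant $\sigma$ plays a related role in large deviations of the largest eigenvalue (Guionnet and Husson, 2020; Augeri, Guionnet and Husson, 2021).

### 3.1 Extensions

For the smallest eigenvalue, Assumption 1 can be dropped.

**Theorem 3.** *Let $\xi$ be any random variable with mean $0$ and variance $1$. Suppose $\log p=o(n)$ and $m\log(ep/m)=O(n)$. Then, for all nonempty sets $K=K_n\subset\Sigma_m$,*
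$$s_-(X,K)-\mathbb Es_-(G,K)=o_P(\sqrt n).$$

The case $m=p=O(n)$ covers every subset of the sphere. For the whole sphere it gives Tikhomirov's theorem, with convergence in probability.

**Corollary 1.** *Suppose Assumption 2 holds with $c>0$. Then $V_{m,n,p}/n\to\lambda_-(c)$ in probability for every $\xi$. If $\sigma=\infty$, then $T_{m,n,p}/n\to\infty$ in probability.*

### 3.2 Application to construction of compressed sensing matrices

Gordon's theorem gives $\sqrt n-1-w(K)\le\mathbb Es_-(G,K)\le\mathbb Es_+(G,K)\le\sqrt n+w(K)$. Theorem 1 therefore has the following immediate consequence.

**Corollary 2.** *Suppose Assumption 1 holds. If $w(K)\le\tau\sqrt n$, then*
$$\mathbb E\sup_{x\in K}\big|\|Xx\|-\sqrt n\big|\le(1+\varepsilon)w(K)+C_\varepsilon\sqrt{\log p}.$$
*If $\log p=o(n)$ and $n\ge(1+\varepsilon)w(K)^2$, then $K\cap\ker X=\emptyset$ with probability tending to one.*

The $\ell_1$ descent cone at a $k$-sparse vector has squared width at most $2k\log(p/k)+O(k)$ (Chandrasekaran et al., 2012). So, if $k\to\infty$ and $k=o(p)$, a given $k$-sparse signal is recovered from $(2+\varepsilon)k\log(p/k)$ measurements with probability tending to one, for every sub-Gaussian entry law.

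The restricted isometry constant of $X/\sqrt n$ is $\delta_m=\max\{T_{m,n,p}/n-1,\ 1-V_{m,n,p}/n\}$. Since $\lambda_+(c)-1\ge1-\lambda_-(c)$, Theorem 2 gives $\delta_m\to\lambda_\sigma(c)-1$. Hence the sharp threshold for $\delta_m<\delta$ is
$$n\sim\frac{2m\log(p/m)}{\delta-\log(1+\delta)}\qquad\text{if }\sigma^2\le1+1/\delta,$$
and it is strictly larger otherwise. For example, $\delta_{2k}<1/\sqrt2$ guarantees recovery of all $k$-sparse signals (Cai and Zhang, 2014). With probability tending to one, this holds for $23.3\,k\log(p/k)$ rows whenever $\sigma^2\le1+\sqrt2$.

## 4 Technical Proofs

We write "w.h.p." for "with probability tending to one". Constants $C,c'$ may depend on the law of $\xi$ and on constants implicit in the hypotheses. Index sets may be assumed finite, by approximation. Each limit statement is proved for arbitrary sequences of sets, and so holds uniformly over the sets allowed.

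We write $a$ for a row of $X$, $X_R$ for the submatrix with rows in $R$, and $A=X^\top X-nI_p$. For $M\ge1$ define
$$|z|_M=\Big(\sum_i\min(z_i^2,M^2)\Big)^{1/2},\qquad \mathcal Y_M=\{y\in S^{n-1}:\|y\|_\infty\le M/\sqrt n\}.$$
The function $|\cdot|_M$ is subadditive. Define $s^M_\pm$ like $s_\pm$, with $|\cdot|_M$ in place of $\|\cdot\|$. The norm $\|Z\|_{\psi_2}$ of a random vector is the supremum of $\|\langle Z,v\rangle\|_{\psi_2}$ over unit vectors $v$.

We use Gaussian concentration freely. In particular, $\mathbb P(|s_\pm(G,K)-\mathbb Es_\pm(G,K)|>t)\le2e^{-t^2/2}$. The other standard tools, (A.1)–(A.4), are stated in Appendix A.

### 4.1 The strategy of the proofs

Replacing rows one at a time works for sets of controlled cardinality, but a net need not capture the width of $K$. We therefore cut $K$ into small cells at scales selected by the majorizing measure theorem. Each cell turns out to shift the value at its center by its own Gaussian width, whatever the entry law. It remains to compare a finite problem with deterministic offsets. When $w(K)\asymp\sqrt n$, we must also show that a few rows cannot carry a positive fraction of the optimum. For the maximum, this follows from a bound on the width of the set of near-maximizers.

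Row replacement in a free energy follows Chatterjee (2006) and Montanari and Saeed (2022). Sorting vectors by their large coordinates appears in Oymak and Tropp (2018). The treatment of a cell when $w(K)\asymp\sqrt n$ is modeled on the Dvoretzky–Milman theorem. Combining a weak second moment bound with concentration goes back to Frieze (1990).

### 4.2 Proof of Theorem 1

We need two propositions, both under Assumption 1.

**Proposition 1.** *Let $w=w(K)$ satisfy $\log p=o(w^2)$ and $w=o(\sqrt n)$. Then $s_\pm(X,K)-s_\pm(G,K)=o_P(w)$.*

**Proposition 2.** *Let $\log p=o(n)$ and $w(K)=O(\sqrt n)$. Then:*

*(a) $s_-(X,K)-s_-(G,K)=o_P(\sqrt n)$.*

*(b) $s_+(X,K)\ge s_+(G,K)-o_P(\sqrt n)$, and $s_+^M(X,K)\le s_+(G,K)+o_P(\sqrt n)$ for each fixed $M$.*

*(c) There is $\tau=\tau(\sigma)>0$ such that $s_+(X,K)-s_+(G,K)=o_P(\sqrt n)$ if $w(K)\le\tau\sqrt n$.*

*Proof of Theorem 1.* Suppose that one of the inequalities fails for some $\varepsilon$ with $C_\varepsilon=j$, for each $j\ge1$. Consider the resulting sequence of triples $(n,p,K)$, and put $w=w(K)$.

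By (A.3) the left side is at most $C(w+1)$, so $\log p=o(w^2)$. Also $w=O(\sqrt n)$: this is assumed for $s_+$, and for $s_-$ the left side is at most $2\sqrt n$. Pass to a subsequence along which $w/\sqrt n$ converges. By Proposition 1 or 2, the relevant ratio $(s_\pm(X,K)-\mathbb Es_\pm(G,K))/w$ tends to $0$ in probability. It is bounded in $L^2$ by (A.3), so it tends to $0$ in $L^1$. This is a contradiction. ∎

Both propositions rest on the next two lemmas.

**Lemma 1.** *Let $\bar w\ge\max(w(K),1)$ and $0<\rho<1$. There are a partition of $K$ into cells $K_\alpha$ and powers of two $h_\alpha\in[\bar w^2,C_\rho\bar w^2]$ such that*
$$\mathrm{diam}(K_\alpha)\sqrt{h_\alpha}\le\rho\bar w,\qquad\#\{\alpha:h_\alpha=h\}\le2^h\quad\text{for all }h.$$

Choose $x_\alpha\in K_\alpha$, and put $B_\alpha=K_\alpha-x_\alpha$ and $w_\alpha=w(B_\alpha)\le w(K)$.

**Lemma 2.** *Suppose Assumption 1 holds and $\log p=o(n)$. Fix $M$. There is $\varepsilon_n\to0$ such that, for large $n$, all $y\in\mathcal Y_M$, all $h\ge1$ and all finite $B\ni0$ contained in the ball of radius $r$,*
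$$\mathbb P\Big(\big|\max_{v\in B}\langle y,Xv\rangle-w(B)\big|>\varepsilon_nw(B)+Cr\sqrt h\Big)\le Ce^{-h}.$$
*Here $C$ depends only on $\sigma$.*

For Proposition 1 we need a version of Lemma 2 in which $y$ is replaced by $Xx$, and a comparison for finite sets.

**Lemma 3.** *Suppose Assumption 1 holds, $\log p=o(n)$ and $\bar h=o(n)$. For every $\varepsilon>0$ there is $C_\varepsilon$, not depending on $\bar h$, such that for large $n$, all unit $x$, all $1\le h\le\bar h$ and all $B$ as in Lemma 2,*
$$\mathbb P\Big(\big|n^{-1/2}\max_{v\in B}x^\top Av-w(B)\big|>\varepsilon w(B)+C_\varepsilon r\sqrt h\Big)\le Ce^{-h}.$$

**Lemma 4.** *Suppose Assumption 1 holds, $\log p=o(h)$ and $h=o(n)$. If $N\subset S^{p-1}$ and $\log|N|=O(h)$, then $s_\pm(X,N)^2-s_\pm(G,N)^2=o_P(\sqrt{nh})$.*

*Proof of Proposition 1.* Fix $\varepsilon$. Use Lemma 1 with $\bar w=w$ and with $\rho\le\varepsilon$ so small that $2C_\varepsilon\rho\le\varepsilon$. Apply Lemma 3 to $\pm x_\alpha$ and $B_\alpha$, with $h=2h_\alpha$. Since $\sum_\alpha e^{-2h_\alpha}\to0$, w.h.p.
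$$\big|\max_{v\in B_\alpha}\pm x_\alpha^\top Av-\sqrt n\,w_\alpha\big|\le2\varepsilon w\sqrt n\qquad\text{for all }\alpha.$$
The set $\bigcup_\alpha B_\alpha$ has radius at most $\rho$ and width at most $2w$. By (A.3), w.h.p. $|v^\top Av|\le Cw(\rho\sqrt n+w)\le C\varepsilon w\sqrt n$ on this set. Hence w.h.p.
$$\max_{x\in K}\pm x^\top Ax=\max_\alpha\big(\pm x_\alpha^\top Ax_\alpha+2\sqrt n\,w_\alpha\big)+O(\varepsilon w\sqrt n).$$
The same holds for $G$.

Group the centers by the value of $\lfloor w_\alpha/(\varepsilon w)\rfloor$. There are at most $1+1/\varepsilon$ groups, and Lemma 4 applies to each with $h=w^2$. Thus $s_\pm(X,K)^2-s_\pm(G,K)^2=o_P(w\sqrt n)$. Since $s_\pm(G,K)/\sqrt n\to1$, the proposition follows. ∎

Proposition 2 requires three more lemmas. The first two do not use Assumption 1.

**Lemma 5.** *For every $\varepsilon>0$ there is $\delta>0$, depending only on $\varepsilon$ and the law of $\xi$, such that for any subsets $K$ of the unit ball, w.h.p.*
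$$\min_{|R|\le\delta n}s_-(X_{R^c},K)^2\ge s_-(X,K)^2-\varepsilon n .$$
*If $M^2\ge2/\delta$, then w.h.p. $s^M_-(X,K)^2\ge s_-(X,K)^2-\varepsilon n$. Both statements remain true if some columns of $X$ are replaced by Gaussian columns.*

**Lemma 6.** *Let $\log p=o(n)$, $N\subset S^{p-1}$ and $\log|N|=O(n)$. For every $\varepsilon>0$ and every sufficiently large fixed $M$, w.h.p. $|s^M_\pm(X,N)-\mathbb Es_\pm(G,N)|\le\varepsilon\sqrt n$.*

**Lemma 7.** *There are absolute constants $\tau_0,C_1>0$ with the following property. Fix $0<\tau\le\tau_0$ and $s>0$. If $w(K)\le\tau\sqrt n$ and $F=(\mathbb Es_+(G,K))^2$, then w.h.p.*
$$w\big(\{x\in K:\|Gx\|^2\ge F-sn\}\big)^2\le C_1\tau sn .$$

*Proof of Proposition 2.* By (A.3), w.h.p. $s_+(X,K)\le C\sqrt n$. Fix $\varepsilon\in(0,1)$.

**Step 1: the image of a cell.** Use Lemma 1 with $\bar w=\max(w(K),\sqrt n)$. Adding one point to a subset of $B_\alpha$ that contains $0$ increases its width by at most $2$. So we can choose a family $\mathcal B_\alpha$ of at most $C/\varepsilon$ such subsets, including $B_\alpha$, whose widths form an $\varepsilon\sqrt n$-net of $[0,w_\alpha]$.

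For any fixed $M'$, take a $\rho$-net of $\mathcal Y_{M'}$ with at most $(3/\rho)^n$ points. Apply Lemma 2 to each point of the net and each $B\in\mathcal B_\alpha$, with $h=h_\alpha(3+\log(3/\rho))$. The failure probabilities sum to $o(1)$. The error, including the passage from the net to $\mathcal Y_{M'}$, is at most $C\rho\sqrt{n\log(3/\rho)}$. For $\rho$ small, independently of $M'$, we obtain w.h.p.
$$\big|\max_{v\in B}\langle y,Xv\rangle-w(B)\big|\le\varepsilon\sqrt n\quad\text{for all }\alpha,\ B\in\mathcal B_\alpha,\ y\in\mathcal Y_{M'}.\tag{4.1}$$

For every $z\in\mathbb R^n$ there is $y\in\mathcal Y_{M/\varepsilon}$ with
$$\langle y,z\rangle\ge|z|_M-\varepsilon\sqrt n.\tag{4.2}$$
Indeed, if $|z|_M\ge\varepsilon\sqrt n$, clip the coordinates of $z$ at $\pm M$ and normalize. Otherwise use the normalized sign vector of $z$. By (4.1) and (4.2), for each fixed $M$, w.h.p.
$$|Xv|_M\le w(B)+2\varepsilon\sqrt n\quad\text{for all }\alpha\text{ and all }v\in B\in\mathcal B_\alpha.\tag{4.3}$$

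Define
$$P_+(X)=\max_\alpha(|Xx_\alpha|_M+w_\alpha),\qquad P_-(X)=\min_\alpha(|Xx_\alpha|_M-w_\alpha)_+ .$$
Group the centers by $\lfloor w_\alpha/(\varepsilon\sqrt n)\rfloor$, and apply Lemma 6 to $X$ and to $G$. For $M$ large, w.h.p.
$$|P_\pm(X)-P_\pm(G)|\le4\varepsilon\sqrt n.\tag{4.4}$$

**Step 2: proof of (a).** Subadditivity and (4.3) give $s_-(X,K)\ge P_-(X)-2\varepsilon\sqrt n$.

For the reverse bound, let $\alpha$ attain $P_-(X)$. Let $z$ be $Xx_\alpha$ with all coordinates of absolute value above $M$ set to zero. Choose $B\in\mathcal B_\alpha$ with $w(B)$ within $\varepsilon\sqrt n$ of $\min(w_\alpha,\|z\|)$. Then
$$\big|\|z\|-w(B)\big|\le P_-(X)+\varepsilon\sqrt n .$$
There is $v\in B$ with $\langle z,Xv\rangle\le-\|z\|w(B)+C\varepsilon n$. If $\|z\|\ge\varepsilon\sqrt n$, this is (4.1) for $y=-z/\|z\|$. Otherwise take $v=0$.

Let $z'$ be $Xv$ with all coordinates of absolute value above $M/\varepsilon$ set to zero. By (4.3) at level $M/\varepsilon$, we have $\|z'\|\le w(B)+2\varepsilon\sqrt n$. Also
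$$|\langle z,Xv-z'\rangle|\le M\|Xv-z'\|_1\le\varepsilon\|Xv\|^2\le C\varepsilon n .$$
Therefore
$$\|z+z'\|^2\le(\|z\|-w(B))^2+C\varepsilon n\le P_-(X)^2+C\varepsilon n .$$
The vector $X(x_\alpha+v)$ agrees with $z+z'$ outside $Cn/M^2$ coordinates. For $M$ large, Lemma 5 gives $s_-(X,K)^2\le P_-(X)^2+C\varepsilon n$ w.h.p. Both bounds also hold for $G$, so (4.4) proves (a).

**Step 3: proof of (b).** By (4.1)–(4.3), w.h.p.
$$s_+^M(X,K)-2\varepsilon\sqrt n\le P_+(X)\le s_+(X,K)+2\varepsilon\sqrt n,$$
and the same holds for $G$. If $x^*$ maximizes $\|Gx\|$ over $K$, rotation invariance shows that the direction of $Gx^*$ is uniform. Hence $s_+(G,K)\le s^M_+(G,K)+\varepsilon\sqrt n$ w.h.p. for $M$ large. Now (b) follows from (4.4), since $s_+^M$ increases with $M$.

**Step 4: proof of (c).** Let $F$ be as in Lemma 7, and take $\tau$ so small that $F\le2n$. For fixed $M$ and $s>0$, put $U(s)=\{x\in K:|Xx|_M^2\ge F-sn\}$, with the convention $w(\emptyset)=0$. We claim that w.h.p.
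$$w(U(s))^2\le32C_1\tau sn.\tag{4.5}$$
Let $g\sim N(0,I_p)$ be independent of $X$ and $G$. Put $t=2\sqrt{2C_1\tau sn}$ and $K_g=\{x\in K:\langle g,x\rangle\ge t\}$. By Lemma 7 and concentration in $g$, w.h.p. $\|Gx\|^2<F-2sn$ for all $x\in K_g$. Part (b), applied to $K_g$ conditionally on $g$, then shows that w.h.p. $K_g\cap U(s)=\emptyset$. By concentration in $g$ again, $w(U(s))\le2t$ w.h.p., which is (4.5).

Let $\ell=\lceil Cn/M^2\rceil$, so that w.h.p. each $Xx$ with $x\in K$ has at most $\ell$ coordinates of absolute value above $M$. For $|R|=\ell$, put
$$U_R(s)=\{x\in K:|X_{R^c}x|_M^2\ge F-sn\}\subset U(s).$$
This set is independent of $X_R$. Apply (A.3) to $X_R$ with $h=2\log\binom n\ell$. For $M$ large, w.h.p., simultaneously for all $R$ and all $s\in\{\varepsilon,2\varepsilon,\dots,\lceil2/\varepsilon\rceil\varepsilon\}$,
$$\|X_Rx\|^2\le C_\sigma w(U(s))^2+\varepsilon n\qquad\text{for all }x\in U_R(s),$$
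where $C_\sigma$ depends only on $\sigma$.

Given $x\in K$, let $R$ contain the large coordinates of $Xx$. Let $s$ be the least grid value with $x\in U_R(s)$. Then
$$\|X_{R^c}x\|^2=|X_{R^c}x|_M^2\le F-sn+2\varepsilon n,$$
by minimality if $s>\varepsilon$ and by (b) if $s=\varepsilon$. Thus
$$\|Xx\|^2\le F+3\varepsilon n-(1-32C_1C_\sigma\tau)sn .$$
Taking $\tau\le1/(32C_1C_\sigma)$ and using (b) proves (c). ∎

### 4.3 Proof of Theorem 2

Assumption 2 implies $\log p=o(H)$ and $m=o(H)$. For fixed $\delta>0$, let $N$ be a union of $\delta$-nets of the unit spheres of the $m$-dimensional coordinate subspaces, with $\log|N|\le(1+o(1))H$.

**Lemma 8.** *Let $q\to\infty$ and $h:=m\log q=O(n)$. Fix $m$ disjoint blocks of $q$ coordinates. Let $K_0$ consist of the vectors $m^{-1/2}(e_{j_1}+\dots+e_{j_m})$ with one index in each block. Then*
$$\mathbb Es_+(G,K_0)\ge\sqrt{n\lambda_+(h/n)}-o(\sqrt h),\qquad\mathbb Es_-(G,K_0)\le\sqrt{n\lambda_-(h/n)}+o(\sqrt h).$$

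*Proof of Theorem 2.* **Step 1: the universal cases.** Chernoff's bound shows that w.h.p. $nI(\|Gx\|^2/n)\le(1+\delta)H$ for all $x\in N$. By (A.3), w.h.p. every $m\times m$ principal minor of $G^\top G-nI_p$ has norm at most $C\sqrt{nH}$. So passing from $N$ to $\Sigma_m$ changes the extremes of $\|Gx\|^2$ by at most $C\delta\sqrt{nH}$. Together with Lemma 8 for $q=\lfloor p/m\rfloor$, this gives
$$s_\pm(G,\Sigma_m)^2=n\lambda_\pm(H/n)+o_P(\sqrt{nH}).\tag{4.6}$$
We have $\lambda_\pm(t)=1\pm(2+o(1))\sqrt t$ as $t\to0$. Theorem 1 now yields (i), and the statement on $V_{m,n,p}$ in (ii).

**Step 2: the upper bound on $T_{m,n,p}$ for $c>0$.** Fix $0<\theta<1/(2\sigma^2)$ and $\varepsilon>0$. Write $x\in N$ as $u+z$, where $u$ consists of the coordinates exceeding $\eta$ in absolute value. Put $t=\|z\|^2$ and $\kappa=\theta/(1-2\theta t)$. For $\eta$ small, uniformly in $x$,
$$\log\mathbb E\exp\big(\theta\langle a,x\rangle^2-\kappa\langle a,u\rangle^2\big)\le-\tfrac12\log(1-2\theta t)+\varepsilon.\tag{4.7}$$
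To see this, note that $\langle a,z\rangle$ is independent of $\langle a,u\rangle$ and is asymptotically $N(0,t)$ as $\eta\to0$. If it were exactly normal, (4.7) would be an equality with $\varepsilon=0$. The integrand is uniformly integrable, because $\mathbb Ee^{\theta'\langle a,x\rangle^2}\le(1-2\theta'\sigma^2)^{-1/2}$ for $\theta<\theta'<1/(2\sigma^2)$. This proves (4.7).

Each $u$ is $\eta^{-2}$-sparse. By (A.3), w.h.p. $\|Xu\|^2\le n(1-t+\varepsilon)$ for all $x\in N$. Convexity of $t\mapsto-\frac12\log(1-2\theta t)$ gives
$$\kappa(1-t)-\tfrac12\log(1-2\theta t)\le-\tfrac12\log(1-2\theta).$$
By (4.7) and Markov's inequality,
$$\mathbb P\big(\|Xx\|^2\ge\lambda n,\ \|Xu\|^2\le n(1-t+\varepsilon)\big)\le\exp\big\{n[-\theta\lambda-\tfrac12\log(1-2\theta)+C_\theta\varepsilon]\big\}.$$
Take a union bound over $N$, and use $s_+(X,\Sigma_m)\le s_+(X,N)/(1-\delta)$. We obtain
$$T_{m,n,p}/n\le\theta^{-1}\big(c-\tfrac12\log(1-2\theta)\big)+o_P(1).$$
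For $\theta=(1-1/\lambda)/2$ with $1<\lambda<\lambda_*$, the main term equals $\lambda+(c-I(\lambda))/\theta$. Letting $\lambda\uparrow\min(\lambda_+(c),\lambda_*)$ gives $\lambda_\sigma(c)$.

**Step 3: the lower bound.** If $c\le c_*$, use (4.6) and Proposition 2(b). Otherwise define $\nu\in(0,1)$ by $(1-\nu)c=c_*$, and fix $0<s<\sigma^2$.

Let $\Lambda^*$ be the Cramér rate function of $\xi$. By Legendre duality there is $b\ne0$ with $\Lambda^*(b)<b^2/(2s)$. Replacing $\xi$ by $-\xi$ if necessary, assume $b>0$. Put $L=\log(p/m)$ and $\ell=\lfloor2s\nu L/b^2\rfloor$, so that $\ell\to\infty$ and $\ell=o(n)$.

Call a column good if its first $\ell$ entries have average at least $b$. By Cramér's theorem this has probability at least $2e^{-\nu L}$ for large $n$. So w.h.p. there are at least $pe^{-\nu L}$ good columns. Build $K_0$ on them with $q=\lfloor e^{(1-\nu)L}\rfloor$. By the Cauchy–Schwarz inequality, every $x\in K_0$ satisfies
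$$\sum_{i\le\ell}(Xx)_i^2\ge m\ell b^2=(2s\nu c+o(1))n.\tag{4.8}$$
The remaining rows are independent of $K_0$. By Proposition 2(b) and Lemma 8, they contribute at least $(\lambda_*-o_P(1))n$ for some $x\in K_0$. Letting $s\uparrow\sigma^2$ completes the proof. ∎

### 4.4 Proofs of Theorem 3 and Corollary 1

**Lemma 9.** *Under the assumptions of Theorem 3, fix $\varepsilon,\delta>0$. For $\rho$ small enough and $n$ large, with probability at least $1-\varepsilon$, every $m$-sparse $v$ with $\|v\|\le\rho$ satisfies $\#\{i:|(Xv)_i|>\varepsilon\}\le\delta n$.*

*Proof of Theorem 3.* Given $\varepsilon$, take $\delta$ from Lemma 5 and $\rho$ from Lemma 9. Let $N\subset K$ be a union of $\rho$-nets of the intersections of $K$ with the $m$-dimensional coordinate subspaces, with $\log|N|=O(n)$.

Each $x\in K$ is $x'+v$ with $x'\in N$ and $v$ as in Lemma 9. Delete the rows where $|(Xv)_i|>\varepsilon$, and apply Lemma 5 to $N$. With probability at least $1-\varepsilon-o(1)$,
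$$s_-(X,N)-(\sqrt\varepsilon+\varepsilon)\sqrt n\le s_-(X,K)\le s_-(X,N).$$
The same holds for $G$. Lemmas 5 and 6 give $s_-(X,N)-s_-(G,N)=o_P(\sqrt n)$, and the theorem follows. ∎

*Proof of Corollary 1.* The first claim follows from Theorem 3 and (4.6). If $\sigma=\infty$, the derivation of (4.8) applies with $\nu=1/2$ and every $s<\infty$. ∎

# Appendix

## A Auxiliary results

**Majorizing measures** (Talagrand, 2014). Let $(Z_x)$ be a centered Gaussian process on a finite set. There are nested partitions $\mathcal A_k$, with $|\mathcal A_0|=1$ and $|\mathcal A_k|\le2^{2^k}$, such that
$$\max_x\sum_{k\ge0}2^{k/2}\mathrm{diam}(\mathcal A_k(x))\le C\,\mathbb E\max_xZ_x.\tag{A.1}$$
Diameters are taken in the $L^2$ metric of the process. Conversely, $\mathbb E\max Z_x\le C\max_x\sum_k2^{k/2}\mathrm{dist}(x,U_k)$ for any sets with $|U_0|=1$ and $|U_k|\le2^{2^k}$.

**Deviation bounds.** Let $B$ lie in the ball of radius $r$, let $h\ge1$, and put $\Gamma=w(B)+r\sqrt h$. Each of the following holds with probability at least $1-2e^{-h}$:
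$$\sup_{v\in B}|\langle Z,v\rangle|\le C\|Z\|_{\psi_2}\Gamma,\tag{A.2}$$
$$\sup_{v\in B}\big|\|Xv\|-\sqrt n\|v\|\big|\le C_\sigma\Gamma,\tag{A.3}$$
$$\sup_{v\in B}\Big|\sum_{i\le n}\big(Y_i\langle Z_i,v\rangle-\mathbb EY\langle Z,v\rangle\big)\Big|\le C\|Y\|_{\psi_2}\|Z\|_{\psi_2}\sqrt n\,\Gamma\qquad(h\le n).\tag{A.4}$$
Here $(Y_i,Z_i)$ are independent copies of an arbitrary pair $(Y,Z)$. The first bound is Talagrand's comparison theorem, and the second is from Liaw et al. (2017).

For the third, normalize both $\psi_2$ norms to $1$. Theorem 5.5 of Dirksen (2015) bounds the centered sums $\sum_i\langle Z_i,v\rangle^2$ uniformly on $B$ by $C(r\sqrt n\,\Gamma+\Gamma^2)$. Apply it to the vectors $(Y_i,Z_i)$ and the points $(r',\pm v)$, with $r'=r+w(B)/\sqrt h$, and polarize.

**Uniform integrability.** The variables $\langle a,x\rangle^2$, over all $p$ and all $\|x\|\le1$, are uniformly integrable. To see this, split $\xi$ into a bounded centered part and a centered part of small variance. The same is true if some coordinates of $a$ are Gaussian.

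**Rounding.** Given $\eta,\omega\in(0,1)$ and a unit vector $x$, let $J=\{j:|x_j|>\eta\}$. Obtain $\tilde x$ by rounding the coordinates in $J$ toward zero to multiples of $\omega$. Then $\|x-\tilde x\|\le\omega/\eta$. A *class* consists of the rounded vectors with the same pair $(J,\tilde x_J)$. There are at most $(4p/\omega)^{1/\eta^2}$ classes.

The following coupling is the main ingredient of Lemma 3. It makes a row independent of one of its linear statistics by changing it very little.

**Lemma A.1.** *Suppose Assumption 1 holds, and let $0<\varepsilon<1/4$. There are $M,d<\infty$ such that, for every $p$ and every unit vector $x$, one can construct together with $a$:*

- *a copy $\tilde a$ of $a$;*
- *a variable $Y$ independent of $\tilde a$, with $|Y|\le M$, $\|Y\|_{\psi_2}\le C$ and $1-\varepsilon\le\mathbb EY^2\le1$;*
- *a random vector $D$ with $\|D\|_{\psi_2}\le\varepsilon$, and a deterministic subspace $E$ of dimension at most $d$;*
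- *an event $\Omega$ of probability $1-\varepsilon$ on which $|\langle a,x\rangle-Y|\le\varepsilon$ and $a-\tilde a-D\in E$.*

*Proof.* Let $J=\{j:|x_j|>\eta\}$, with $\eta$ chosen last, and put $s=\|x_{J^c}\|$. Take $a_J$ and $\tilde a_J$ independent of each other and of everything else. We shall set $Y=Y'\mathbf 1\{|Y'|\le M\}$, where $Y'$ is uniformly sub-Gaussian and $M$ is large. If $s\le\varepsilon^2$, take $a=\tilde a$ off $J$, $D=0$ and $Y'=\langle a,x_J\rangle$.

Otherwise put $z=x_{J^c}/s$, and work on the coordinates outside $J$. Let $\mu$ be the law of the row there. Choose $b$ and a bounded function $f$, vanishing outside $[-b,b]$, with $\mathbb Ef(\xi)=0$, $\mathbb Ef(\xi)^2=1$ and $\mathbb E(f(\xi)-\xi)^2\le\varepsilon^3/20$. Put $Z(a)=\sum_jz_jf(a_j)$. As $\eta\to0$, this variable is asymptotically standard normal.

For fixed $t$ and small $\eta$, let $\mu_t$ have density $\prod_j(1+tz_jf(a_j))$ with respect to $\mu$. Construct $a^t\sim\mu_t$ from $\tilde a\sim\mu$ by maximal coupling, independently in each coordinate. Each coordinate of $a^t-\tilde a$ is bounded by $2b$ and is nonzero with probability $O(\eta)$. Hence, as $\eta\to0$,
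$$\|a^t-\tilde a-\mathbb E(a^t-\tilde a)\|_{\psi_2}\to0,\qquad Z(a^t)-Z(\tilde a)\to t\ \text{ in }L^2.\tag{A.5}$$
Let $\varphi$ be the normal density. Expanding the logarithm shows that $d\mu_t/d\mu-\varphi(Z-t)/\varphi(Z)\to0$ in probability. Both terms are bounded in $L^2(\mu)$, so the convergence also holds in $L^1(\mu)$.

Let $\gamma\sim N(0,1)$ be independent of these variables, and let $I_k=[k\delta,(k+1)\delta)$. If $Z(\tilde a)\in I_k$ and $\gamma\in I_l$ with $|k|,|l|\le L$, put $a'=a^{(l-k)\delta}$. Otherwise put $a'=\tilde a$. By (A.5), the events $\{Z(\tilde a)\in I_k\}$ and $\{Z(a^{(l-k)\delta})\in I_l\}$ differ by probability $o(1)$. So, uniformly over Borel sets $S$,
$$\mathbb P(a'\in S)\ge\int_S\psi(Z)\,d\mu-o(1).$$
Here $\psi$ vanishes outside the intervals $I_l$ with $|l|\le L$, and on these intervals
$$\psi(y)=\frac{\mathbb P(\gamma\in I_l)}{\varphi(y)}\sum_{|k|\le L}\varphi\big(y-(l-k)\delta\big),\qquad y\in I_l .$$

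As $\delta\to0$ and $L\delta\to\infty$, we have $\psi\to1$ locally uniformly. We may therefore fix $\delta$ and $L$, and then $\eta$, so that the law of $a'$ is within $\varepsilon/5$ of $\mu$ in total variation, and $|Z(a')-\gamma|\le\varepsilon/2$ with probability at least $1-\varepsilon/5$. Couple $a\sim\mu$ maximally with $a'$.

Put $Y'=\langle a,x_J\rangle+s\gamma$. Let $D$ be the centered difference in (A.5) for the selected $t$, or $0$ if none is selected. There are finitely many possible $t$, so $\|D\|_{\psi_2}\le\varepsilon$ for small $\eta$. Let $E$ be spanned by the $e_j$ with $j\in J$ and by the vectors $\mathbb E(a^t-\tilde a)$.

By Chebyshev's inequality, $|\langle a,z\rangle-Z(a)|\le\varepsilon/2$ with probability at least $1-\varepsilon/5$. Thus the required properties hold with probability at least $1-\varepsilon$. Extra randomness lets us shrink this event to probability exactly $1-\varepsilon$. ∎

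## B Proofs of lemmas

*Proof of Lemma 1.* Apply (A.1) to $\langle g,x\rangle$. Let $k_0$ be the least integer with $2^{k_0}\ge\bar w^2$. For each $x$, take the first $k\ge k_0$ with $2^{k/2}\mathrm{diam}(\mathcal A_k(x))\le\rho\bar w$. By (A.1), $k\le k_0+C/\rho$. The selected cells partition $K$, because the partitions are nested. Put $h_\alpha=2^k$. ∎

*Proof of Lemma 2.* The coordinates of $X^\top y$ are independent copies of $Z=\sum_iy_i\xi_i$. Let $Q$ be the nondecreasing map sending $N(0,1)$ to the law of $Z$. Choose $b_n=o(\sqrt n)$ with $\log p=o(b_n^2)$. We claim that
$$\sup_{y\in\mathcal Y_M}\ \sup_{|t|\le b_n}\frac{|Q(t)-t|}{1+|t|}\to0 .$$
It suffices to check this along sequences $y_n,t_n$. For bounded $t_n$, use the central limit theorem. If $t_n\to\infty$, then $t_n\|y_n\|_\infty\to0$, so $t_n^{-2}\log\mathbb Ee^{\theta t_nZ}\to\theta^2/2$ for all $\theta$. The Gärtner–Ellis theorem gives $\log\mathbb P(Z>\kappa t_n)\sim-\kappa^2t_n^2/2$ for every $\kappa>0$, whence $Q(t_n)/t_n\to1$. The case $t_n\to-\infty$ is the same.

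Thus $X^\top y$ has the law of $g+D'+D''$, where $D'_j$ and $D''_j$ are the centered versions of $Q(g_j)-g_j$ restricted to $\{|g_j|\le b_n\}$ and to its complement. By the claim, $\|D'\|_{\psi_2}\to0$.

The variable $Q(g_j)-g_j$ is uniformly sub-Gaussian. By the Cauchy–Schwarz inequality, $\mathbb Ee^{c'(D_j'')^2}\le1+Ce^{-b_n^2/4}$. Hence $\mathbb Ee^{c'\|D''\|^2}\le2$ for large $n$, and $\|D''\|\le C\sqrt h$ with probability at least $1-2e^{-h}$. Now use Gaussian concentration for $g$, (A.2) for $D'$, and $|\langle D'',v\rangle|\le r\|D''\|$. ∎

*Proof of Lemma 3.* Apply Lemma A.1 independently to each row. We have
$$\langle a,x\rangle a-Y\tilde a=\mathbf 1_\Omega(\langle a,x\rangle-Y)a+\mathbf 1_\Omega YD+Y\mathbf 1_\Omega(a-\tilde a-D)+\mathbf 1_{\Omega^c}(\langle a,x\rangle a-Y\tilde a).$$
The left side has mean $x$. So $x^\top Av-\sum_iY_i\langle\tilde a_i,v\rangle$ is the sum of the four corresponding centered processes. The following bounds hold uniformly on $B$, outside an event of probability $Ce^{-h}$.

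By (A.4), the first two processes are at most $C\varepsilon\sqrt n\,\Gamma$. In the third, $B$ can be replaced by its projection on $E$, whose width is at most $r\sqrt d$. This gives $C\sqrt n\,r(\sqrt d+\sqrt h)$.

For the fourth, condition on the set of rows where $\Omega$ fails. Their number $n'$ satisfies $|n'-\varepsilon n|\le\sqrt{nh}$, so $h\le n'\le2\varepsilon n$. Conditioning on $\Omega^c$ multiplies $\psi_2$ norms by at most $C\sqrt{\log(1/\varepsilon)}$. Apply (A.4) to these rows, and add the error in the centering caused by $n'-\varepsilon n$. The resulting bound is
$$C\log(1/\varepsilon)\big(\sqrt{\varepsilon n}\,\Gamma+r\sqrt{nh}\big).$$

Finally, $1-2\varepsilon\le n^{-1}\sum_iY_i^2\le1+\varepsilon$ by Hoeffding's inequality. So the normalization of $(Y_i)_{i\le n}$ belongs to $\mathcal Y_{2M}$. It is independent of the rows $\tilde a_i$, and Lemma 2 applies. After division by $\sqrt n$, the total error is at most $C\sqrt\varepsilon\log(1/\varepsilon)w(B)+C_\varepsilon r\sqrt h$. Since $\varepsilon$ is arbitrary, the lemma follows. ∎

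*Proof of Lemma 4.* Round $N$ with $\omega=\eta^2$. By Bernstein's inequality and a union bound, w.h.p. $|(x-\tilde x)^\top A(x+\tilde x)|\le C\eta\sqrt{nh}$ for all $x\in N$. So it suffices to compare the maxima of $\pm x^\top Ax$ over the rounded vectors. There are $e^{o(h)}$ classes. For one class $N'$, put
$$\beta=\eta^{-1}\sqrt{h/n},\qquad f=\beta^{-1}\log\sum_{x\in N'}e^{\pm\beta x^\top Ax}.$$
Then $\beta\to0$, and $f$ is within $C\eta\sqrt{nh}$ of the maximum over $N'$.

Adding a row $a$ changes $f$ by $\Delta=\beta^{-1}\log\langle e^{\beta Y_x}\rangle$. Here $Y_x=\pm(\langle a,x\rangle^2-\|x\|^2)$, and $\langle\cdot\rangle$ is the Gibbs average defined by the other rows. The $Y_x$ are centered and uniformly subexponential. Jensen's inequality gives $\mathbb E_ae^{c'|\Delta|}\le C$. By the martingale Bernstein inequality,
$$\mathbb P(|f-\mathbb Ef|>\eta\sqrt{nh})\le2e^{-c'\eta^2h}.$$
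This bound can be summed over the classes.

The third derivative of $\log\langle e^{tY_x}\rangle$ is at most $8\langle|Y_x|^3e^{tY_x}\rangle\langle e^{-tY_x}\rangle$ in absolute value, which has bounded mean for $0\le t\le\beta$. Hence, with $x,x'$ sampled independently from the Gibbs measure,
$$\mathbb E_a\Delta=\tfrac\beta4\big\langle\mathbb E_a(Y_x-Y_{x'})^2\big\rangle+O(\beta^2).$$
Moreover,
$$\mathbb E_a(Y_x-Y_{x'})^2=2\|xx^\top-x'x'^\top\|_F^2+(\mathbb E\xi^4-3)\sum_j(x_j^2-x_j'^2)^2 .$$
Within a class, the last sum is at most $2\eta^2$. Replacing the rows by Gaussian rows one at a time therefore changes $\mathbb Ef$ by at most $Cn(\beta\eta^2+\beta^2)\le C\eta\sqrt{nh}$, for large $n$. Let $\eta\to0$. ∎

*Proof of Lemma 5.* Let $F_k$ be the minimum over $K$ of the sum of squares from $k\le n$ rows. Let $\Delta_i$ be its decrease when row $i$ is removed. Then $0\le\Delta_i\le\langle a_i,x^{(i)}\rangle^2$, where $x^{(i)}$ is a minimizer without that row. In particular, $\mathbb EF_n-\mathbb EF_{n-\ell}\le\ell$ and $\mathbb EF_n\le n$.

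The martingale differences of $F_k$ are $d_i=\mathbb E[\Delta_i\mid\mathcal F_i]-\mathbb E[\Delta_i\mid\mathcal F_{i-1}]$, where $\mathcal F_i$ is generated by the first $i$ rows. The function $\phi_t(s)=e^{-ts}-1+ts$ is convex and increasing on $s\ge0$. Jensen's inequality and uniform integrability give
$$\log\mathbb E[e^{-td_i}\mid\mathcal F_{i-1}]\le\sup_{\|x\|\le1}\mathbb E\phi_t(\langle a,x\rangle^2)=o(t)\qquad(t\downarrow0).$$
Hence $\mathbb P(F_k\le\mathbb EF_k-\varepsilon n/3)\le e^{-c(\varepsilon)n}$, with $c(\varepsilon)>0$ for every $\varepsilon>0$. It follows that $\mathbb E|F_n-\mathbb EF_n|=2\mathbb E(\mathbb EF_n-F_n)_+=o(n)$.

A union bound over $R$ proves the first claim for small $\delta$. For the second, note that $F_n\le2n$ w.h.p. So, at a minimizer of $|Xx|_M$, at most $2n/M^2$ coordinates of $Xx$ exceed $M$ in absolute value. ∎

*Proof of Lemma 6.* Round $N$ with $\omega=1/(np)$. This changes all the quantities by at most $\|X\|_F/(\eta np)=o_P(1)$, and likewise for $G$. There are $e^{o(n)}$ classes. Changing a row changes $(s_\pm^M)^2$ by at most $M^2$. By the bounded differences inequality and Gaussian concentration, it suffices to compare the concentration values within one class $N'$, uniformly over classes.

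Its vectors are $u+z$, where $u$ is fixed and supported in $J$, while $z$ vanishes on $J$ and $\|z\|_\infty\le\eta$. Let $X'$ agree with $X$ on the columns in $J$ and have Gaussian columns elsewhere. Put $\zeta=Xu$.

**Step 1: from $X$ to $X'$.** Replace $\max_{N'}\pm|Xx|_M^2$ by $\beta^{-1}\log\sum_{N'}e^{\pm\beta|Xx|_M^2}$, with error $Cn/\beta$. A row contributes
$$\beta^{-1}\log\big\langle\exp\big(\pm\beta\min(\langle a,x\rangle^2,M^2)\big)\big\rangle .$$
Approximate the logarithm uniformly by a polynomial on $[e^{-\beta M^2},e^{\beta M^2}]$. Given $\langle a,u\rangle$, each monomial is a Gibbs average of a bounded Lipschitz function of finitely many variables $\langle a,z^1\rangle,\dots,\langle a,z^k\rangle$. By the multivariate Lindeberg theorem, making the coordinates outside $J$ Gaussian changes its mean by $o(1)$ as $\eta\to0$, uniformly in the $z^l$. So, given $M$, we can choose $\beta$ and then $\eta$ such that
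$$|\mathbb Es^M_\pm(X,N')^2-\mathbb Es^M_\pm(X',N')^2|\le\varepsilon^2n .$$

**Step 2: removing $M$.** We show that w.h.p. $s_\pm(X',N')-s^M_\pm(X',N')\le\varepsilon\sqrt n$ for all $M\ge M_0$, where $M_0$ does not depend on $\eta$. For the minimum this is Lemma 5.

For the maximum, let $Y=X'x^*$, where $x^*$ is a maximizer and ties are broken by a fixed order. W.h.p. $\|Y\|\le C\sqrt n$. Given $\zeta$, the law of $Y$ is invariant under rotations fixing $\zeta$. So $Y$ is a combination, with coefficients at most $C\sqrt n$, of $\zeta/\|\zeta\|$ and a uniform unit vector in $\zeta^\perp$. The first vector is absent if $u=0$.

The coordinates of $\zeta/\|u\|$ are i.i.d., with unit variance and uniformly integrable squares. So both unit vectors are w.h.p. within distance $\varepsilon/(2C)$ of a cube of side $O_\varepsilon(n^{-1/2})$ centered at $0$. Hence $Y$ is within $\varepsilon\sqrt n$ of $[-M,M]^n$, which gives $|Y|_M\ge\|Y\|-\varepsilon\sqrt n$.

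**Step 3: from $X'$ to $G$.** By rotation invariance, the conditional law of $s_\pm(X',N')$ depends on $\zeta$ only through $\|\zeta\|$. Also $s_\pm(X',N')$ is $1$-Lipschitz in $\zeta$. Both $\|Xu\|$ and $\|Gu\|$ equal $\sqrt n\|u\|+o_P(\sqrt n)$. Therefore $s_\pm(X',N')=\mathbb Es_\pm(G,N')+o_P(\sqrt n)$.

Since $\varepsilon$ is arbitrary, the three steps prove the lemma. ∎

*Proof of Lemma 7.* Call the set $U$. If $s\ge\tau/4$, use $w(U)\le\tau\sqrt n$. Otherwise put $t=\sqrt{s/\tau}<1/2$, and let $G'$ be an independent copy of $G$.

By (A.3), w.h.p. $\sqrt n/2\le\|Gx\|\le2\sqrt n$ and $\|G'x\|^2\ge F-C\tau n$ on $K$. The matrix $\sqrt{1-t^2}\,G+tG'$ is again standard Gaussian. So w.h.p., for all $x\in U$,
$$(1-t^2)(F-sn)+t^2(F-C\tau n)+2t\sqrt{1-t^2}\,\langle Gx,G'x\rangle\le F+sn .$$
Thus $\max_U\langle Gx,G'x\rangle\le C\sqrt{\tau s}\,n$. By concentration in $G'$, w.h.p. its conditional mean given $G$ satisfies a bound of the same form.

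Given $G$, this Gaussian process has increments
$$\|Gxx^\top-Gx'x'^\top\|_F\ge\|Gx\|\sqrt{1-\langle x,x'\rangle^2}\ge\sqrt{n/8}\,\min_\pm\|x\pm x'\| .$$
By (A.1) there are sets $U_k\subset U$, with $|U_k|\le2^{2^k}$, such that
$$\max_{x\in U}\sum_k2^{k/2}\mathrm{dist}\big(x,U_k\cup(-U_k)\big)\le C\sqrt{\tau sn}.$$
Apply the converse bound to these symmetric sets, with indices shifted by one. It gives $w(U)\le C(1+\sqrt{\tau sn})$. ∎

*Proof of Lemma 8.* Let $\lambda=\lambda_\pm(h/n)$. Then $\lambda$ is bounded away from $0$ and $\infty$, and $|\lambda-1|\le C\sqrt{h/n}$. For $x\in K_0$, let $\mathbb Q_x$ be the law under which the rows are i.i.d. $N(0,I_p+(\lambda-1)xx^\top)$. Let $L^x$ be its density with respect to the law of $G$.

For a nonempty set $U$ of blocks, let $x_U$ be the normalized restriction of $x$ to $U$. Put
$$\lambda_U=1+(\lambda-1)|U|/m,\qquad \chi_U=\|Gx_U\|^2/\lambda_U .$$
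The marginal density $L^x_U$ of the corresponding columns satisfies
$$\log L^x_U=nI(\lambda_U)+\tfrac12(\lambda_U-1)(\chi_U-n).$$
Put $L^x_\emptyset=1$.

Let $E_x$ be the event that $|\chi_U-n|\le\varepsilon\sqrt{nh}$ for all $U$. Under $\mathbb Q_x$, each $\chi_U$ is $\chi^2_n$. Since $m=o(h)$, we have $\mathbb Q_x(E_x)\to1$. On $E_x$, convexity of $I$ gives $L^x_U\le q^{|U|}e^{C\varepsilon h}$.

Put $Z=\sum_xL^x\mathbf 1_{E_x}$, so that $\mathbb EZ\ge q^m/2$. If $x$ and $x'$ agree exactly on the blocks in $U$, then
$$\mathbb E[L^x\mathbf 1_{E_x}L^{x'}]=\mathbb E_{\mathbb Q_x}[\mathbf 1_{E_x}L^x_U]\le q^{|U|}e^{C\varepsilon h}.$$
Given $x$ and $U$, there are at most $q^{m-|U|}$ such $x'$. Hence $\mathbb EZ^2\le q^{2m}2^me^{C\varepsilon h}$, and $\mathbb P(Z>0)\ge e^{-C\varepsilon h}$ for large $n$.

When $Z>0$, some $x\in K_0$ has $|\|Gx\|-\sqrt{\lambda n}|\le C\varepsilon\sqrt h$. Gaussian concentration now gives both inequalities with error $C\sqrt{\varepsilon h}$. Let $\varepsilon\to0$. ∎

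*Proof of Lemma 9.* Suppose first that $m>\delta n/4$. Then $p\le C_\delta n$. Symmetrization and contraction give
$$\mathbb E\sup_{\|v\|\le\rho}\|Xv\|_1\le\rho(n+2\sqrt{np}),$$
and Markov's inequality proves the claim.

For $m\le\delta n/4$ we use a standard sample compression argument. Suppose the conclusion fails for some $v$ supported in $S$, where $|S|=m$. After a change of sign, $\langle a_i,v\rangle\ge\varepsilon$ on a set $R$ of at least $\delta n/2$ rows. Let $v^*$ be the vector of least norm, supported in $S$, that satisfies these constraints. Then $\|v^*\|\le\rho$.

By the Karush–Kuhn–Tucker conditions and Carathéodory's theorem, $v^*$ is also the least-norm solution for a subset $R_0\subset R$ of at most $m$ constraints. For fixed $(S,R,R_0)$, this solution is independent of the rows in $R\setminus R_0$. Each of those rows satisfies its constraint with probability at most $\rho^2/\varepsilon^2$. The probability of failure is therefore at most
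$$\binom pm4^n(\rho/\varepsilon)^{\delta n/2},$$
which tends to $0$ when $\rho$ is small. ∎
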